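# A compact string vacuum for the $\mathrm{SU(3)_c\otimes SU(3)_L\otimes U(1)_X}$ electroweak model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 331 model ties the number of fermion families to the number of colors. Its proposed string completion is a four-node quiver, for which only local consistency has been shown. We realize this quiver in an explicit compact type IIB Calabi–Yau orientifold. The configuration has $\mathcal N=1$ supersymmetry at large volume and satisfies the tadpole, Freed–Witten and probe K-theory conditions. No hidden branes are needed: the entire four-dimensional gauge algebra is that of the 331 model, the chiral spectrum is exactly that of the quiver, and the Higgs triplets are present. Discrete gauge symmetries forbid Majorana neutrino masses even non-perturbatively. For one choice of flux they forbid proton decay. For another they include R-parity and allow neutron–antineutron oscillations. The moduli and some additional vector-like pairs remain massless.

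## I. Introduction

Why does the number of families equal the number of colors? Why does the proton live so long? Are neutrinos their own antiparticles? Models with gauge group $G_{331}=\mathrm{SU(3)_c\otimes SU(3)_L\otimes U(1)_X}$ address the first question, because their anomalies cancel between families rather than within each one [1]. This feature also makes unification awkward, and field-theory embeddings come with further fermions or a different family structure [2].

Addazi, Valle and Vaquera-Araujo [3] proposed an open-string origin instead. They found a $\mathrm{U(3)\otimes U(3)\otimes U(1)\otimes U(1)'}$ quiver that carries the Dirac seesaw of Ref. [4] and passes the local tadpole and masslessness tests. These tests are necessary conditions only. They do not show that a compactification exists, and they do not exclude chiral exotics from the branes needed to complete it. As we shall see, they are also passed by a second, unwanted $\mathrm U(1)$.

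Compact realizations are known for other gauge groups. Toroidal models give the standard model spectrum, with an anomaly-free $\mathrm U(1)$ made massive by closed-string couplings [5]. Gepner orientifolds [6] and F-theory [7] give supersymmetric three-family models, including trinification. Discrete remnants of massive $\mathrm U(1)$s were analyzed in Ref. [8] and found in tadpole-free MSSM-like vacua [9]. To our knowledge, no compactification has been given whose gauge algebra and chiral spectrum are those of the model of Ref. [3].

Here we construct two, called A and B. They share one Calabi–Yau threefold and differ only in their D7-brane fluxes. In both, the four stacks of the quiver cancel all tadpoles by themselves, and only $\mathrm{U(1)_X}$ stays massless. The compact geometry also fixes the selection rules for baryon number $\mathsf B$ and lepton number $\mathsf L$:

$$
\begin{aligned}
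\text{A}:&\quad \Delta\mathsf L\in3\mathbb Z,\qquad \Delta\mathsf B-\Delta\mathsf L\in2\mathbb Z,\\
\text{B}:&\quad \Delta\mathsf L\in3\mathbb Z,\qquad \Delta\mathsf B\in3\mathbb Z .
\end{aligned}\tag{1}
$$

These rules are obeyed by all instantons.

## II. String considerations

We use type IIB theory on a Calabi–Yau threefold $\mathcal X$, at large volume and weak coupling, without three-form flux. The orientifold involution $\sigma$ acts trivially on $H^2(\mathcal X,\mathbb R)$. It fixes an O7$^-$-plane of class $O$, together with $n_\pm$ planes of type O3$^\pm$. The NS–NS field $B_2$ is half-integral.

A D7-brane on a smooth divisor $\Sigma$ carries a holomorphic line bundle of integral class $\lambda$. Its flux, including the Freed–Witten shift [10], and its induced charges are

$$
F=\lambda-\tfrac12\Sigma-B_2,\qquad \gamma=i_*F,\qquad \kappa=\frac{e(\Sigma)}{24}+\frac12\int_\Sigma F^2 ,\tag{2}
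$$

where $e(\Sigma)=\Sigma^3+c_2\cdot\Sigma$ is the Euler number. More generally a brane is a coherent sheaf, and $(\Sigma,\gamma,\kappa)$ is additive in exact sequences. The image brane has charges $(\Sigma,-\gamma,\kappa)$.

We use the following standard rules [11,12] for stacks of $N_x$ branes.

i) *Spectrum.* A stable brane with $\gamma_x\neq0$ gives $\mathrm U(N_x)$, even when $\Sigma_x$ is $\sigma$-invariant. The net numbers of multiplets $(N_x,\bar N_y)$ and $(N_x,N_y)$ are

$$
I_{xy}=\gamma_x\cdot\Sigma_y-\gamma_y\cdot\Sigma_x,\qquad I_{xy'}=\gamma_x\cdot\Sigma_y+\gamma_y\cdot\Sigma_x .\tag{3}
$$

Symmetric and antisymmetric tensors have net numbers $\gamma_x\cdot(\Sigma_x\mp O)$. The full massless spectrum is counted by $\mathrm{Ext}^1$ groups [13].

ii) *Supersymmetry.* One needs $\gamma_x\cdot J=0$ for a Kähler class $J$, and each sheaf must be slope stable [14]. A line bundle on an irreducible divisor is always stable. On a reduced divisor with two components, the subsheaves supported on one component must have $\gamma\cdot J<0$.

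iii) *Tadpoles.* The D5 charge cancels between each brane and its image. The D7 and D3 conditions are

$$
\sum_xN_x\Sigma_x=4O,\qquad N_{D3}=\frac{e(O)}{12}+\frac{n_--n_+}{4}+\sum_xN_x\kappa_x\ \in\mathbb Z_{\ge0}.\tag{4}
$$

iv) *K-theory.* Every $\mathrm{SU}(2)$ probe brane must see an even number of doublets [15]. For a probe of divisor class $\Delta$, this requires $\sum_xN_x\gamma_x\cdot\Delta$ to be even.

v) *Abelian masses.* Let $q_x$ generate $\mathrm U(1)\subset\mathrm U(N_x)$. The combination $\sum_xC_xq_x$ is massless if and only if

$$
\sum_xN_xC_x\gamma_x=0\quad\text{in }H^4(\mathcal X,\mathbb R).\tag{5}
$$

vi) *Types of O3-plane.* Lift $\sigma$ to the twist line bundle, whose first Chern class is $2B_2$. An O3-plane is an O3$^+$ if $\sigma$ acts on the fiber there with the same sign as on the O7$^-$-plane. Otherwise it is an O3$^-$ [16].

Cancelling the D7 tadpole only with branes in the classes of the O7 components obstructs a chiral standard model [17]. None of our stacks is homologous to the O7-plane.

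## III. Compact orientifold for the 331 model

### A. Setup

**The quiver.** We label the nodes of Ref. [3] by $a,b,c,d$, with $N_x=(3,3,1,1)$. The chiral spectrum to be reproduced is the following.

| Field | $G_{331}$ | $(q_a,q_b,q_c,q_d)$ | Number |
|---|---|---|---|
| $Q_1$ | $(3,\bar3)_{1/3}$ | $(1,-1,0,0)$ | 1 |
| $Q_{2,3}$ | $(3,3)_0$ | $(1,1,0,0)$ | 2 |
| $U$ | $(\bar3,1)_{-2/3}$ | $(-1,0,0,-1)$ | 4 |
| $D$ | $(\bar3,1)_{1/3}$ | $(-1,0,0,1)$ | 5 |
| $L$ | $(1,\bar3)_{-1/3}$ | $(0,-1,1,0)$ | 3 |
| $R$ | $(1,1)_1$ | $(0,0,-1,1)$ | 3 |
| $S$ | $(1,1)_0$ | $(0,0,-1,-1)$ | 6 |

The Higgs sector needs one vector-like pair $\Phi_1,\Phi_1'$ of charges $\pm(0,-1,0,1)$, and two pairs $\Phi_{2,3},\Phi'_{2,3}$ of charges $\mp(0,1,0,1)$.

**The threefold.** Take four projective lines with coordinates $[x_i:y_i]$, $i=0,\dots,3$, and set $t_i=x_i/y_i$. The equation

$$
x_1(y_2y_3+x_2x_3)+y_1(x_2y_3+y_2x_3)=0\tag{6}
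$$

defines the del Pezzo surface $P$ of degree six. It is the blow-up of $\mathbb P^1\times\mathbb P^1$ at $(t_2,t_3)=\pm(1,-1)$. Let $V=\mathbb P^1\times P$.

The involution $\tau:x_i\to-x_i$ has eight fixed points on $V$, namely

$$
t_0\in\{0,\infty\},\qquad (t_1,t_2,t_3)=(0,0,0),\ (0,\infty,\infty),\ (\infty,0,\infty),\ (\infty,\infty,0).\tag{7}
$$

Let $h$ be a general $\tau$-even polynomial of degree $(4;2,2,2)$. Such polynomials have no common zero. By Bertini's theorem, $h=0$ is therefore smooth and misses the points (7). Since $h$ is a section of $-2K_V$, the double cover

$$
\tilde{\mathcal X}:\quad \xi^2=h
$$

is a smooth Calabi–Yau threefold. Define

$$
g:(x,y,\xi)\to(-x,y,-\xi),\qquad \sigma:(x,y,\xi)\to(x,y,-\xi).\tag{8}
$$

The coordinate $\xi$ has degree $(2;1,1,1)$, and at each point (7) an even number of $t_1,t_2,t_3$ are infinite. So $g$ exchanges the two sheets over these points, and hence acts freely. Our compactification space is

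$$
\mathcal X=\tilde{\mathcal X}/g .
$$

It belongs to the class of Calabi–Yau double covers of Fano–Enriques threefolds described by Lee [18]. The fixed locus of $\sigma$ on $\mathcal X$ consists of the connected O7-plane $\xi=0$ and eight O3-planes over the points (7).

**Cohomology.** The branch surface is ample in both $V$ and $\tilde{\mathcal X}$, and $\sigma$ acts trivially on it. The Lefschetz hyperplane theorem then gives $\pi_1(\tilde{\mathcal X})=1$ and $H^2(\tilde{\mathcal X},\mathbb Z)=H^2(V,\mathbb Z)$.

On $P$ the involution $\tau$ has four fixed points, so its trace on $H^2(P,\mathbb Z)=\mathbb Z^4$ is 2. The three hyperplane classes are invariant and have Gram determinant 2. They therefore generate the invariant lattice, and $\tau$ is the reflection in a class of square $-2$. The spectral sequence of the free quotient gives

$$
H^2(\mathcal X,\mathbb Z)=\mathbb Z^4\oplus\mathbb Z_2,\qquad H^4(\mathcal X,\mathbb Z)=\mathbb Z^4 .
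$$

The free part of $H^2$ is generated by $H_i=\{x_i=0\}$, so $h^{1,1}_+=4$ and $h^{1,1}_-=0$. Also $\mathcal X/\sigma=V/\tau$ has no odd rational cohomology. Hence $h^{2,1}_+=0$, and there are no closed-string photons.

Intersection numbers on $\mathcal X$ equal those on $V$. The nonzero ones are

$$
H_0H_1H_2=H_0H_1H_3=H_0H_2H_3=1.\tag{9}
$$

A general surface $t_i^2=\text{const}$ in $\mathcal X$ is a K3 of class $2H_i$, so $c_2\cdot H_i=12$.

We write a divisor class, modulo torsion, as $(d_0;d_1,d_2,d_3)=\sum d_iH_i$. We write a curve class in square brackets, listing its intersections with the $H_i$. By (9), the product of two divisor classes has entries

$$
(df)\cdot H_0=\sum_{i\ne j}d_if_j,\qquad (df)\cdot H_i=\sum_{j\neq i}(d_0f_j+f_0d_j),\qquad i,j\in\{1,2,3\}.\tag{10}
$$

In particular $O=(2;1,1,1)$ is ample, and $e(O)=36+60=96$.

**The $B$-field.** We choose

$$
B_2=\tfrac12(H_0+H_1+H_3).\tag{11}
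$$

Lift $\sigma$ so that the section $x_0x_1x_3$ is invariant. The sign on the O7-plane is then $+1$. At an O3-plane there is a factor $-1$ for each of $H_0,H_1,H_3$ passing through it. The points (7) form four pairs with $t_0=0$ and $t_0=\infty$, and $H_0$ contains exactly one point of each pair. Rule vi) gives

$$
n_+=n_-=4.\tag{12}
$$

**The divisors.** The color and weak stacks wrap $\Sigma_a=H_0$ and $\Sigma_b=H_1$. Both are free quotients of K3 surfaces, that is, Enriques surfaces.

The Abelian branes wrap $\Sigma_c=\{p_c=0\}$ and $\Sigma_d=Z\cup M$, where $Z=\{z=0\}$, $M=\{p_M=0\}$ and

$$
\begin{aligned}
p_c&=y_0A_++x_0A_-,\\
z&=\frac{y_2y_3+x_2x_3}{y_1}=-\frac{x_2y_3+y_2x_3}{x_1},\\
p_M&=\alpha_1y_2y_3+\alpha_2x_2x_3+\alpha_3x_2y_3+\alpha_4y_2x_3 .
\end{aligned}\tag{13}
$$

Here $A_\pm$ are general polynomials of degree $(2,2,2)$ on $P$ with $\tau$-parity $\pm$. The $\alpha_k$ are general quartics in $x_0,y_0$, even for $k=1,2$ and odd for $k=3,4$. By (6), $z$ is a regular section of degree $(0;-1,1,1)$. It vanishes on the two exceptional curves of $P$, which $\tau$ exchanges.

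The base loci of $p_c$ and $p_M$ are contained in the set (7). At these base points the terms $y_0A_+$ and $\alpha_1y_2y_3+\alpha_2x_2x_3$, respectively, have nonzero differential. By Bertini's theorem, $\Sigma_c$, $M$ and $Z$ are smooth for general coefficients. The first two are connected because they are nef and big. The third is a branched double cover of $\mathbb P^1\times\mathbb P^1$.

On $Z$, $p_M$ restricts to the general quartic $\alpha_1-\alpha_2+\alpha_3-\alpha_4$. Thus $Z$ and $M$ meet transversally in four disjoint curves $\Gamma_i$. Each is a double cover of the $t_1$-line with two branch points, so

$$
\Gamma_i\cong\mathbb P^1,\qquad \Gamma_i=[0;2,0,0].\tag{14}
$$

**Extra flux classes.** We also need fluxes dual to holomorphic curves in a brane, as in Ref. [19]. The even octic $\alpha_1\alpha_2-\alpha_3\alpha_4$ has eight distinct roots $t_0=\pm r_j$, $j=1,\dots,4$. At each root $p_M$ factorizes into a function of $t_2$ times a function of $t_3$. Hence $M$ contains four disjoint curves

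$$
\Theta_j=\{t_0=r_j,\ t_3=r'_j\},\qquad \Theta_j=[0;2,2,0].
$$

Generically $r_j'\neq\pm1$, as the case $\alpha_3=\alpha_4=0$ shows. The $\Theta_j$ are then smooth elliptic curves that miss $Z$. Adjunction on $M$ gives $\Theta_j^2=-M\cdot\Theta_j=-2$.

Set $\vartheta_j=\Theta_j-H_0|_M$. Since $H_0M=[0;2,1,1]$, we have

$$
i_*\vartheta_j=[0;0,1,-1],\qquad \vartheta_j\cdot\vartheta_k=-2\delta_{jk},\qquad\vartheta_j\cdot\Gamma_i=0 .\tag{15}
$$

**The bundles.** Choose integers $m\neq n$ and a vector $\ell\in\mathbb Z^4$ with

$$
s\equiv\sum_j\ell_j=m-n-1,\tag{16}
$$

and put $\vartheta=\sum_j\ell_j\vartheta_j$. The line bundles on $a,b,c$ are listed in the next table.

For $d$, take the line bundles $\mathcal O_Z(3H_0)$ and $\mathcal O_M(H_0+H_2+2H_3+\vartheta)$. By (14) and (15), both are trivial on every $\Gamma_i$. They can therefore be glued into a line bundle $\mathcal E_d$ on $Z\cup M$. This is a gluing brane in the sense of Ref. [14], and it fits into the exact sequence

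$$
0\to\mathcal O_M(\lambda_M)\to\mathcal E_d\to\mathcal O_Z(\lambda_Z)\to0,\tag{17}
$$

with $\lambda_Z=3H_0$ and $\lambda_M=H_0+H_2+2H_3+\vartheta-Z$. Its charges are the sums of those in the last two rows below.

| | $\Sigma$ | $\lambda$ | $F$ |
|---|---|---|---|
| $a$ | $(1;0,0,0)$ | $(1;-1,m,2-m)$ | $(0;-\frac32,m,\frac32-m)$ |
| $b$ | $(0;1,0,0)$ | $(0;1,0,1)$ | $(-\frac12;0,0,\frac12)$ |
| $c$ | $(1;2,2,2)$ | $(1;0,n+1,3-n)$ | $(0;-\frac32,n,\frac32-n)$ |
| $Z$ | $(0;-1,1,1)$ | $(3;0,0,0)$ | $(\frac52;0,-\frac12,-1)$ |
| $M$ | $(4;0,1,1)$ | $(1;1,0,1)+\vartheta$ | $(-\frac32;\frac12,-\frac12,0)+\vartheta$ |

All the $\lambda$ are integral, so the Freed–Witten condition holds. Equations (10) and (15) give the following charges.

| | $2\gamma$ | $e(\Sigma)$ | $\int F^2$ |
|---|---|---|---|
| $a$ | $[0;3,-2m,2m-3]$ | 12 | $-\frac92+3m-2m^2$ |
| $b$ | $[1;0,-1,-1]$ | 12 | $-\frac12$ |
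| $c$ | $[0;3,-2n,2n-3]$ | 156 | $-\frac92+3n-2n^2$ |
| $Z$ | $[0;10,0,0]$ | 12 | $0$ |
| $M$ | $[1;-10,1+2s,-3-2s]$ | 96 | $-\frac72-s-2\sum_j\ell_j^2$ |

With $\gamma_d=\gamma_Z+\gamma_M$, condition (16) gives the two relations on which the construction rests:

$$
\gamma_c-\gamma_a=\gamma_d-\gamma_b=\epsilon\equiv(m-n)\,[0;0,1,-1],\qquad \gamma_x\cdot O=0\quad(x=a,b,c,d).\tag{18}
$$

### B. Chiral spectrum and supersymmetry

Note that $\Sigma_c=2O-3H_0$ and $\Sigma_d=2O-3H_1$. Together with (18), this gives

$$
2\gamma_x\cdot\Sigma_y=\begin{pmatrix}0&3&0&-9\\1&0&-3&0\\0&3&0&-9\\1&0&-3&0\end{pmatrix}_{xy}.\tag{19}
$$

The indices (3) follow at once.

| $xy$ | $ab$ | $ac$ | $ad$ | $bc$ | $bd$ | $cd$ |
|---|---|---|---|---|---|---|
| $I_{xy}$ | 1 | 0 | $-5$ | $-3$ | 0 | $-3$ |
| $I_{xy'}$ | 2 | 0 | $-4$ | 0 | 0 | $-6$ |

There are no chiral two-index tensors, because $\gamma_x\cdot\Sigma_x=\gamma_x\cdot O=0$. This is exactly the spectrum of the quiver.

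By (18), all D-terms vanish for

$$
J=t\,O,\qquad t\gg1.\tag{20}
$$

This ray lies in the interior of the Kähler cone, so every holomorphic cycle can be made large.

The branes $a,b,c$ are automatically stable. The maximal subsheaves of $\mathcal E_d$ supported on one component are $\mathcal O_M(\lambda_M)$ and $\mathcal O_Z(\lambda_Z-M)$. For these,

$$
\gamma_M\cdot O=-5,\qquad(\gamma_Z-ZM)\cdot O=5-8=-3 .\tag{21}
$$

Both numbers are negative. Hence $\mathcal E_d$ is stable and carries a single $\mathrm U(1)$.

### C. Tadpole cancellation and $\mathrm{U(1)_X}$ conditions

The product $x_0^3x_1^3\,p_c\,z\,p_M$ is $\tau$-even and has degree $(8;4,4,4)$. Its ratio to $\xi^4$ is therefore a rational function on $\mathcal X$. This proves

$$
3\Sigma_a+3\Sigma_b+\Sigma_c+\Sigma_d=4O\tag{22}
$$

in integral cohomology, including the torsion. There is no torsion D5 charge, since $H^4(\mathcal X,\mathbb Z)$ is free.

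The K-theory condition holds for every probe, because

$$
\sum_xN_x\gamma_x=2\,(2\gamma_a+2\gamma_b+\epsilon)\tag{23}
$$

is twice an integral class.

In the D3 tadpole, the O3-planes cancel by (12). The curvature terms give

$$
\frac{96}{12}+\frac{36+36+156+12+96}{24}=22 ,
$$

and the fluxes give $\frac12(-23+9m+3n-s)-3m^2-n^2-\sum_j\ell_j^2$. Using (16), we obtain

$$
N_{D3}=11+4m+2n-3m^2-n^2-\sum_j\ell_j^2 .\tag{24}
$$

This is always an integer, and every choice with $N_{D3}\ge0$ satisfies all the conditions of Sec. II. We single out two choices that need no D3-branes.

| Model | $(m,n)$ | $\ell$ | $N_{D3}$ |
|---|---|---|---|
| A | $(2,0)$ | $(2,1,-1,-1)$ | $11+8-12-7=0$ |
| B | $(0,3)$ | $(-2,-2,0,0)$ | $11+6-9-8=0$ |

Finally, the masslessness condition (5) reads

$$
(3C_a+C_c)\gamma_a+(3C_b+C_d)\gamma_b+(C_c+C_d)\epsilon=0 .\tag{25}
$$

For $m\ne n$ the three classes are linearly independent. The only solution, up to normalization, is

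$$
X=\tfrac16q_a-\tfrac16q_b-\tfrac12q_c+\tfrac12q_d ,\tag{26}
$$

which is the generator required in Ref. [3]. Models A and B have no other branes and no closed-string photons. Their full gauge algebra is therefore that of $G_{331}$.

This step cannot be decided locally. The quiver conditions test (25) only against the four $\Sigma_y$, and $\epsilon\cdot\Sigma_y=0$. They are thus also solved by $\mathsf B-\mathsf L=q_a/3-q_c$. That gauge boson gets its mass through $\epsilon$, by the mechanism noted in Ref. [5].

The number of Kähler moduli is minimal among orientifolds with $h^{1,1}_-=0$. Removing three of the four $\mathrm U(1)$s requires three independent classes $\gamma_x$. All of them must annihilate $J$, so $h^{1,1}\ge4$.

## IV. Phenomenology

### A. Quark and Higgs sectors

Enriques surfaces have $h^{0,1}=h^{0,2}=0$, so neither $\mathrm{SU}(3)$ has adjoint chiral multiplets. The left-handed quarks are sections of line bundles of degrees 1 and 2 on the smooth elliptic curve $\Sigma_a\cap\Sigma_b$. Such bundles have $h^1=0$. There is thus exactly one $Q_1$ and there are exactly two $Q_{2,3}$, with no mirror partners.

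The Higgs fields are vector-like, so their existence does not follow from (3). In each of the sectors $bd$ and $bd'$, they are sections of a line bundle $\mathcal A$ on the curve $C=\Sigma_b\cap\Sigma_d$. From (10),

$$
\chi(\mathcal O_C)=-\tfrac12\Sigma_b\Sigma_d(\Sigma_b+\Sigma_d)=-16,\qquad O\cdot C=16 .
$$

The index $\chi(\mathcal A)$ vanishes, so $\deg\mathcal A=16$.

The curve $C$ contains no O3-plane, because $z$ and $p_M$ are nonzero at the points (7) with $t_1=0$. All the divisors and gluings that define $\mathcal A$ are independent of $\xi$. Hence $\mathcal A$ is the pull-back of a line bundle $\bar{\mathcal A}$ of degree 8 on $\bar C=C/\sigma$.

The double-cover formula $\chi(\mathcal O_C)=2\chi(\mathcal O_{\bar C})-\frac12O\cdot C$ gives $\chi(\mathcal O_{\bar C})=-4$. By Riemann–Roch,

$$
h^0(C,\mathcal A)\ \ge\ h^0(\bar C,\bar{\mathcal A})\ \ge\ 8-4=4 .\tag{27}
$$

Each sector therefore contains at least four Higgs pairs, without any tuning of moduli. This includes the one and two pairs that the model requires.

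The Yukawa couplings of Ref. [3] are neutral under all four $q_x$. The triple intersections that would support them are non-empty, since $\Sigma_a\Sigma_b\Sigma_d=4$ and $\Sigma_b\Sigma_c\Sigma_d=20$. We have not computed their coefficients, and some may vanish.

Other vector-like pairs also occur. For example, Riemann–Roch on $\Sigma_a$ gives $-1-2\int F_a^2=8-6m+4m^2$ pairs of two-index color tensors.

### B. Neutrino masses

Baryon and lepton number are $\mathsf B=q_a/3$ and $\mathsf L=q_c$. Both are conserved perturbatively. Whether neutrinos remain Dirac particles depends on which instantons the compact space admits [20].

A Euclidean brane configuration, taken together with its image if it is not invariant, has an integral divisor class $\Delta=(\delta_0;\delta_1,\delta_2,\delta_3)$ and has $\gamma=0$. Up to an overall sign, it violates $q_x$ by $N_xk_x$, where

$$
k_x=\gamma_x\cdot\Delta .
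$$

The $k_x$ are indices of charged zero modes, so they are integers. The elements of $\mathrm U(1)^4$ that leave all such amplitudes invariant shift the axions by full periods. They are unbroken gauge symmetries [8].

From the table of charges,

$$
k_a=\tfrac32(\delta_1-\delta_3)+m(\delta_3-\delta_2),\qquad k_c=\tfrac32(\delta_1-\delta_3)+n(\delta_3-\delta_2).\tag{28}
$$

Integrality forces $\delta_1-\delta_3$ to be even. Every instanton, supersymmetric or not, therefore obeys

$$
(\Delta\mathsf B,\Delta\mathsf L)\in\mathbb Z\,(3,3)+\mathbb Z\,(m,n).\tag{29}
$$

For $(m,n)=(2,0)$ and $(0,3)$ this is Eq. (1). The Higgs triplets have $q_a=q_c=0$, so the rule survives the breaking of $G_{331}$ by their expectation values.

In both models $e^{2\pi i\mathsf L/3}$ is an exact gauge symmetry. It forbids all Majorana neutrino masses, including those of the singlets $S$, and it forbids neutrinoless double beta decay. It allows the couplings $LS\Phi'_{2,3}$ of the Dirac seesaw [4].

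### C. Exotic instantons and $n-\bar n$ oscillations

In model B, $e^{2\pi i\mathsf B/3}$ is also exact. This is baryon triality [21], up to a hypercharge rotation. No operator of any dimension lets the proton decay into states of zero baryon number. Neutron–antineutron oscillations are forbidden as well.

In model A, Eq. (1) makes $(-1)^{3\mathsf B+\mathsf L}$ exact. R-parity is thus a gauge symmetry, rather than an accident of perturbation theory. Transitions with $\Delta\mathsf B=2$ are allowed.

To see which instanton carries this charge, take $\Delta=H_0+H_1+H_3$ with $\lambda=\Delta$. By (11) it has $F=0$, and

$$
(k_a,k_b,k_c,k_d)=(2,0,0,-2).\tag{30}
$$

These are the net intersection numbers of the exotic instanton postulated in Ref. [3]. They compensate the charge $(-6,0,0,2)$ of the operator $(UDD)^2$. We do not determine the coefficient of this operator, which depends on the neutral zero modes.

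In model A the proton can decay only with $|\Delta\mathsf L|\geq3$. No symmetry acting through $\mathsf B$ and $\mathsf L$ can do better while allowing oscillations. Indeed, electroweak instantons give $(3,3)$ and oscillations give $(2,0)$, so $(1,3)$ is necessarily allowed; see Ref. [22] for arguments of this type. Such a symmetry can therefore protect either absolute proton stability or the possibility of $n-\bar n$ oscillations, but not both as envisaged in Ref. [3]. Models B and A realize the two options.

## V. Conclusions

We have promoted the local 331 quiver to explicit compact orientifolds. Within the standard large-volume rules of Sec. II, models A and B have the following properties:

i) They are supersymmetric and satisfy the D7, D5, D3, Freed–Witten and probe K-theory conditions.

ii) Their entire gauge algebra is that of $G_{331}$, with no hidden branes and with $\mathsf B-\mathsf L$ massive.

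iii) Their chiral spectrum is exactly that of Ref. [3], and the required Higgs triplets exist.

iv) Discrete gauge symmetries forbid Majorana masses in both models, enforce R-parity in model A, and stabilize the proton in model B.

These vacua are not yet fits to data. The moduli are not stabilized, supersymmetry is unbroken, and the extra vector-like pairs are massless at this order. The tree-level gauge couplings are also fixed by (20), which gives brane volumes in the ratio $6:8:54:48$ and $\sin^2\theta_W=1/8$ at the compactification scale. A realistic version would have to change these ratios and lift the extra pairs while keeping the selection rule (29).

## References

[1] M. Singer, J. W. F. Valle and J. Schechter, Phys. Rev. D 22, 738 (1980); F. Pisano and V. Pleitez, Phys. Rev. D 46, 410 (1992); P. H. Frampton, Phys. Rev. Lett. 69, 2889 (1992).

[2] R. Martínez, F. Ochoa and P. Fonseca, arXiv:1105.4623; F. F. Deppisch, C. Hati, S. Patra, U. Sarkar and J. W. F. Valle, arXiv:1608.05334. For recent work see *Unveiling the 331 structure from $E_6$*, arXiv:2612.21878.

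[3] A. Addazi, J. W. F. Valle and C. A. Vaquera-Araujo, arXiv:1604.02117.

[4] J. W. F. Valle and C. A. Vaquera-Araujo, arXiv:1601.05237.

[5] L. E. Ibáñez, F. Marchesano and R. Rabadán, hep-th/0105155.

[6] P. Anastasopoulos, T. P. T. Dijkstra, E. Kiritsis and A. N. Schellekens, hep-th/0605226.

[7] M. Cvetič, D. Klevers, D. K. Mayorga Peña, P.-K. Oehlmann and J. Reuter, arXiv:1503.02068; M. Cvetič, J. Halverson, L. Lin, M. Liu and J. Tian, arXiv:1903.00009.

[8] M. Berasaluce-González, L. E. Ibáñez, P. Soler and A. M. Uranga, arXiv:1106.4169.

[9] L. E. Ibáñez, A. N. Schellekens and A. M. Uranga, arXiv:1205.5364; P. Anastasopoulos, R. Richter and A. N. Schellekens, arXiv:1502.02686.

[10] D. S. Freed and E. Witten, hep-th/9907189.

[11] R. Blumenhagen, V. Braun, T. W. Grimm and T. Weigand, arXiv:0811.2936.

[12] E. Plauschinn, arXiv:0811.2804.

[13] S. Katz and E. Sharpe, hep-th/0208104.

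[14] R. Donagi and M. Wijnholt, arXiv:1104.2610; see also P. S. Aspinwall and M. R. Douglas, hep-th/0110071.

[15] A. M. Uranga, hep-th/0011048.

[16] D. Gao and K. Hori, arXiv:1004.3972, Eqs. (1.6) and (1.7).

[17] M. Jain, arXiv:2610.28730.

[18] N.-H. Lee, arXiv:1703.02889, which builds on the classification of Fano–Enriques threefolds by L. Bayle and T. Sano.

[19] A. Collinucci, F. Denef and M. Esole, arXiv:0805.1573.

[20] R. Blumenhagen, M. Cvetič and T. Weigand, hep-th/0609191; L. E. Ibáñez and A. M. Uranga, hep-th/0609213.

[21] L. E. Ibáñez and G. G. Ross, Nucl. Phys. B 368, 3 (1992).

[22] K. S. Babu and R. N. Mohapatra, arXiv:1408.0803.
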